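\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Lyapunov-optimizing measures]{A short proof of zero entropy for
Lyapunov-optimizing measures of some matrix cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bochi and Rams proved that the upper and lower Mather sets of a dominated
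one-step cocycle of $2\times 2$ matrices have zero topological entropy,
provided that the invariant cones do not overlap. We give a short proof of
this theorem. It consists of a recurrence argument, the computation of one
trace, and a count of rectangles; it needs neither Barabanov functions nor the
entropy theory of measures. The proof also shows that the number of words of
length $n$ in either Mather set grows at most linearly with $n$, a
strengthening that Bochi and Rams had proposed.
\end{abstract}
\maketitle

\section{Introduction}

Orbits that optimize a Birkhoff average over a chaotic system tend to be very
simple. For instance, Contreras \cite{Contreras} showed that a generic
Lipschitz function over an expanding map is maximized on a periodic orbit. Less
is known when the Birkhoff sums are replaced by products of matrices taken from
a finite list, and one looks for the fastest or the slowest growth. Here
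periodicity can fail already for two $2\times 2$ matrices: in the examples of
Bousch and Mairesse \cite{BM} the fastest products follow an aperiodic Sturmian
pattern. See \cite{JP,Laskawiec} for further Sturmian families, and \cite{HMS}
for higher-dimensional examples of polynomial complexity.

\medskip

Bochi and Rams \cite{BR} found an open class of tuples of $2\times 2$ matrices
for which both the fastest and the slowest products have zero entropy. Their
method is also explained in \cite{Rams}, and Mohammadpour \cite{Moh} adapted it
to the maximizing measures of certain non-dominated cocycles. The purpose of
this paper is to prove their theorem by a more elementary method, which turns
out to give a stronger conclusion.

We start with the definitions, which are those of \cite{BR}.

\subsection{One-step cocycles and their extremal exponents}

Let $T$ be the left shift on $\Omega \coloneqq \{1,\dots,k\}^\Z$. A tuple
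$(A_1,\dots,A_k) \in \GL(2,\R)^k$ generates the \emph{one-step cocycle}
\[
A^{(n)}(\omega) \coloneqq A_{\omega_{n-1}} \cdots A_{\omega_0},
\qquad \omega\in\Omega,\ n \ge 0 .
\]
The upper \emph{Lyapunov exponent} of a $T$-invariant probability measure $\mu$
is
\[
\lambda_1(\mu) \coloneqq \lim_{n\to\infty} \frac1n \int \log \|A^{(n)}\| \, d\mu ,
\]
where norms are Euclidean. Write $\lambda_1^\top$ for the supremum and
$\lambda_1^\bot$ for the infimum of these numbers. Given
$\star\in\{\top,\bot\}$, the \emph{Mather set} $K^\star$ is the union of the
supports of the measures with $\lambda_1(\mu) = \lambda_1^\star$.

\subsection{Domination and multicones}

The cocycle is \emph{dominated} if there are splittings into lines
$\R^2 = e_1(\omega)\oplus e_2(\omega)$ and constants $C,\delta>0$ such that
$A_{\omega_0} e_i(\omega) = e_i(T\omega)$ and
\begin{equation}\label{eq:dom}
\|A^{(n)}(\omega)|e_2(\omega)\| \le C e^{-\delta n} \,
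\|A^{(n)}(\omega)|e_1(\omega)\|
\quad\text{for all } \omega\in\Omega,\ n\ge 0 .
\end{equation}
We use the standard fact that $e_1$ and $e_2$ are then continuous maps from
$\Omega$ to the projective line $\P^1$; see \cite[\S~B.1]{BDV}.

We regard a \emph{cone} as a closed arc of $\P^1$, other than a point or the
whole circle. A \emph{multicone} is a nonempty finite union of disjoint cones.
A multicone $M$ is \emph{strictly forward-invariant} if $A_i M \subset \Int M$
for all $i$, and a multicone $N$ is \emph{strictly backwards-invariant} if
$A_i^{-1} N \subset \Int N$ for all $i$. The \emph{non-overlapping condition}
(NOC) asks for such $M$ and $N$, not necessarily related to each other, with
\begin{equation}\label{eq:NOC}
A_i M \cap A_j M = \varnothing
\quad\text{and}\quad
A_i^{-1} N \cap A_j^{-1} N = \varnothing
\quad\text{whenever } i\ne j .
\end{equation}

\subsection{Zero entropy and linear complexity}

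The result that we reprove is \cite[Theorem~2]{BR}:

\begin{maintheorem}[Bochi--Rams]\label{t:zero}
Let $(A_1,\dots,A_k)\in\GL(2,\R)^k$ generate a dominated one-step cocycle that
satisfies the NOC. Then $T$ has zero topological entropy on $K^\top$ and on
$K^\bot$.
\end{maintheorem}

Let $w^\star(n)$ be the number of words of length $n$ that occur in points of
$K^\star$. The entropy in question is $\lim \frac1n \log w^\star(n)$, so
Theorem~\ref{t:zero} is an immediate consequence of the following:

\begin{maintheorem}\label{t:linear}
Under the same hypotheses, let $M$, $N$ be multicones as in the NOC. Let $a$
and $b$ be the numbers of connected components of $M$ and of $N\setminus M$,
respectively. Then
\[
w^\star(n) \le (kab-1)\,n + 1
\quad\text{for all } n\ge 1 \text{ and } \star\in\{\top,\bot\}.
\]
\end{maintheorem}

Whether the complexity is linear, or at least polynomial, was left open in
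\cite[\S~A.5]{BR}. No smaller order of growth holds in general: as noted in
\cite[\S~1.6]{BR}, some of the Sturmian examples of \cite{BM} satisfy the NOC,
and for them $w^\top(n)\ge n+1$. When $k=2$ and $M$, $N$ are disjoint cones,
our bound is exactly $n+1$.

\subsection{Plan of the paper and sources of the argument}

Section~\ref{s:prelim} records routine facts about domination. Rescale the
matrices so that $\lambda_1^\star=0$. In Section~\ref{s:proj} we show that, at
every point of the Mather set, the projection onto $e_1$ along $e_2$ is a limit
of products of the $A_i$. Thus a product of two such projections has spectral
radius at most $1$ if $\star=\top$, and at least $1$ if $\star=\bot$. In
coordinates, this says that $e_2$ varies monotonically with $e_1$. In
Section~\ref{s:count} we view the words of $K^\star$ as the cells of a grid
that are met by a monotone set, and count them. Appendix~\ref{s:app} is not
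needed for the theorems.

The inequality for two projections is equivalent to the cross-ratio inequality
\cite[Lemma~4.3]{BR}, itself a relative of \cite[Proposition~2.6]{BM}. The idea
of basing the theorem on this inequality therefore belongs to Bochi and Rams.
What is different here is how it is proved and how it is used. In \cite{BR} it
is derived from Barabanov functions, which are built by means of an adapted
Hilbert metric and the Schauder theorem; Section~\ref{s:proj} replaces that
construction. The inequality is then fed into two countability arguments, one
for each Mather set, followed by a measurable selection, the variational
principle and the Kolmogorov--Sinai theorem; Section~\ref{s:count} replaces all
of those steps.

Our tools have precedents as well. Lemma~\ref{l:return} is a case of Atkinson's
recurrence theorem \cite{Atkinson}, for which we include a proof. Limits of
normalized products were studied by Wirth \cite{Wirth}, and Morris
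\cite{Morris10} combined recurrence with the projections of an invariant
splitting to find products of nearly maximal spectral radius. Comparing
spectral radii according to the position of the eigendirections is a theme of
\cite{JS,Laskawiec}. Monotonicity of optimal supports is familiar from twist
conditions; see \cite{LOT}. Finally, our count is modelled on the way in which
an order condition bounds the complexity of interval exchange languages
\cite{FZ,FHZ}. None of these results is used in the proof.

\section{Preliminaries: The dominated splitting}\label{s:prelim}

From now on the cocycle is dominated, $M$ is a strictly forward-invariant
multicone, and $N$ is a strictly backwards-invariant one. Condition
\eqref{eq:NOC} will not be needed until Section~\ref{s:count}. We fix
$\star\in\{\top,\bot\}$, write $K \coloneqq K^\star$, and call an invariant
probability $\mu$ \emph{optimal} if $\lambda_1(\mu)=\lambda_1^\star$.
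Multiplying all the $A_i$ by $e^{-\lambda_1^\star}$ changes neither $K$ nor the
action on $\P^1$, so we assume that
\[
\lambda_1^\star = 0 .
\]

\subsection{The exponent as an integral}\label{ss:integral}

Let $\Pi(\omega)$ be the projection onto $e_1(\omega)$ along $e_2(\omega)$. It
is continuous in $\omega$, hence bounded. Let
$\phi(\omega) \coloneqq \log\|A_{\omega_0}|e_1(\omega)\|$. The Birkhoff sums of
this continuous function are
\[
\phi^{(n)}(\omega) \coloneqq \sum_{j=0}^{n-1}\phi(T^j\omega)
= \log\|A^{(n)}(\omega)|e_1(\omega)\| .
\]
Splitting a vector along $e_1\oplus e_2$ and using \eqref{eq:dom}, we find a
constant $C'$ such that
\begin{equation}\label{eq:norm}
e^{\phi^{(n)}(\omega)} \le \|A^{(n)}(\omega)\| \le C' e^{\phi^{(n)}(\omega)} .
\end{equation}
Hence $\lambda_1(\mu)=\int\phi\,d\mu$. It follows that optimal measures exist,
and that almost every ergodic component of an optimal measure is optimal.

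So $K$ is nonempty, and clearly $TK=K$. It is also compact (cf.\
\cite{Morris13}): choose for each cylinder that meets $K$ an optimal measure
that charges it, and form a convex combination of these countably many measures
with positive weights. The result is optimal, and its support contains
$\overline{K}$.

\subsection{The position of the invariant directions}

\begin{lemma}\label{l:position}
For all $\omega\in\Omega$ we have $e_1(\omega)\in\Int M$ and
$e_2(\omega)\in N\setminus M$.
\end{lemma}

\begin{proof}
Let $F\subset\P^1$ have nonempty interior, and suppose that $A_iF\subset F$ for
all $i$. Choose lines $v_n\in F$ whose angles with $e_2(T^{-n}\omega)$ are
bounded away from zero. By \eqref{eq:dom}, the lines
$A^{(n)}(T^{-n}\omega)v_n\in F$ converge to $e_1(\omega)$. Thus
$e_1(\omega)\in\overline F$. Reversing time, if $A_i^{-1}F\subset F$ for all
$i$ then $e_2(\omega)\in\overline F$.

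Taking for $F$ the sets $M$, $N$ and $\P^1\setminus M$, we get
$e_1(\omega)\in M$, $e_2(\omega)\in N$ and $e_2(\omega)\notin\Int M$ for every
$\omega$. Since $A_iM\subset\Int M$, the first fact at $T^{-1}\omega$ gives
$e_1(\omega)\in\Int M$, and the third fact at $T\omega$ gives
$e_2(\omega)\notin M$.
\end{proof}

\section{Projections and Mather sets}\label{s:proj}

Let $\cS$ be the closure, in the space of all $2\times 2$ matrices, of the set
of products $P=A_{i_n}\cdots A_{i_1}$. It is a semigroup. The periodic orbit
that repeats $i_1\dots i_n$ carries a measure of exponent $\frac1n\log\rho(P)$,
where $\rho$ is the spectral radius. As $\lambda_1^\star=0$ and $\rho$ is
continuous,
\begin{equation}\label{eq:rho}
\rho\le 1 \text{ on $\cS$ if } \star=\top,
\qquad
\rho\ge 1 \text{ on $\cS$ if } \star=\bot .
\end{equation}

\subsection{Projections are limits of products}

\begin{lemma}\label{l:return}
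For every $\xi\in K$ there are points $\omega^\ell\in K$ and integers
$n_\ell\to\infty$ such that
\[
\omega^\ell\to\xi, \qquad T^{n_\ell}\omega^\ell\to\xi, \qquad
\phi^{(n_\ell)}(\omega^\ell)\to 0 .
\]
\end{lemma}

\begin{proof}
Fix $\ell\ge1$, and let $U$ be the cylinder of points that agree with $\xi$ in
positions $-\ell,\dots,\ell$. Some optimal measure charges $U$, and therefore
some ergodic optimal measure $\nu$ does. By Birkhoff's theorem there is a point
$\zeta\in\supp\nu$ that visits $U$ with positive frequency and satisfies
$\phi^{(t)}(\zeta)=o(t)$.

Consider the times $t\in[0,n]$ with $T^t\zeta\in U$. Their number grows
linearly with $n$, while the corresponding values $\phi^{(t)}(\zeta)$ lie in an
interval of length $o(n)$. So, for large $n$, more than $\ell$ of these times
give values in a single interval of length $1/\ell$. Let $s$ be the first and
$t$ the last of them, and put $\omega^\ell\coloneqq T^s\zeta$ and
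$n_\ell\coloneqq t-s\ge\ell$. Then $\omega^\ell$ and $T^{n_\ell}\omega^\ell$
belong to $U$, and $|\phi^{(n_\ell)}(\omega^\ell)|\le1/\ell$.
\end{proof}

\begin{proposition}\label{p:proj}
If $\xi\in K$ then $\Pi(\xi)\in\cS$.
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{l:return}, let
$P_\ell\coloneqq A^{(n_\ell)}(\omega^\ell)$. These matrices are bounded by
\eqref{eq:norm}, so they have an accumulation point $P\in\cS$. Now $P_\ell$
maps $e_1(\omega^\ell)$ onto $e_1(T^{n_\ell}\omega^\ell)$, multiplying lengths
by a factor that tends to $1$. By \eqref{eq:dom}, its norm on
$e_2(\omega^\ell)$ tends to $0$. Since the splitting is continuous, $P$ maps
$e_1(\xi)$ isometrically onto itself and vanishes on $e_2(\xi)$. That is,
$P=\pm\Pi(\xi)$, and so $\Pi(\xi)=P^2\in\cS$.
\end{proof}

\subsection{Monotonicity}\label{ss:monotone}

Let $I$ be a component of $M$. Choose linear coordinates on $\R^2$ in which $I$
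consists of the lines with slope in $[0,+\infty]$. For $\omega$ with
$e_1(\omega)\in I$, let $x_\omega$ and $y_\omega$ be the slopes of
$e_1(\omega)$ and $e_2(\omega)$. By Lemma~\ref{l:position}, they are finite and
$y_\omega<0<x_\omega$.

\begin{corollary}\label{c:monotone}
If $\xi,\eta\in K$ and $e_1(\xi),e_1(\eta)\in I$, then
$(x_\xi-x_\eta)(y_\xi-y_\eta)$ is nonnegative if $\star=\top$, and nonpositive
if $\star=\bot$.
\end{corollary}

\begin{proof}
In our coordinates
\[
\Pi(\omega)=\frac{1}{x_\omega-y_\omega}
\begin{pmatrix}1\\ x_\omega\end{pmatrix}
\begin{pmatrix}-y_\omega & 1\end{pmatrix},
\]
and therefore
\[
\tr \Pi(\xi)\Pi(\eta)
=\frac{(x_\eta-y_\xi)(x_\xi-y_\eta)}{(x_\xi-y_\xi)(x_\eta-y_\eta)}
=1-\frac{(x_\xi-x_\eta)(y_\xi-y_\eta)}{(x_\xi-y_\xi)(x_\eta-y_\eta)} .
\]
All four factors in the middle expression are positive. Since
$\Pi(\xi)\Pi(\eta)$ has rank one, this trace is its spectral radius. The matrix
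belongs to $\cS$ by Proposition~\ref{p:proj}, so \eqref{eq:rho} gives the
result.
\end{proof}

\section{Obtaining linear complexity}\label{s:count}

We now assume \eqref{eq:NOC} and prove Theorem~\ref{t:linear}.

\subsection{Words as rectangles}

The set $V\coloneqq N\setminus M$ is a finite union of arcs. Its images
$A_i^{-1}V$ are pairwise disjoint and contained in $V$. By
Lemma~\ref{l:position}, we may define $I(\omega)$ as the component of $M$ that
contains $e_1(\omega)$, and $J(\omega)$ as the component of $V$ that contains
$e_2(\omega)$. Let $p(n)$ be the number of distinct triples
\begin{equation}\label{eq:triple}
\big(I(\omega),\ \omega_0\dots\omega_{n-1},\ J(T^n\omega)\big),
\qquad \omega\in K .
\end{equation}
Then $w^\star(n)\le p(n)$, $p(0)\ge1$ and $p(1)\le kab$.

For $m,n\ge0$, consider the arcs
\[
I_m(\omega)\coloneqq A_{\omega_{-1}}\cdots A_{\omega_{-m}}\,I(T^{-m}\omega),
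\qquad
J_n(\omega)\coloneqq A_{\omega_0}^{-1}\cdots A_{\omega_{n-1}}^{-1}\,J(T^n\omega).
\]
They are connected subsets of $M$ and of $V$, respectively, and so
\[
e_1(\omega)\in I_m(\omega)\subset I(\omega),
\qquad
e_2(\omega)\in J_n(\omega)\subset J(\omega).
\]
Suppose that $I_m(\xi)$ meets $I_m(\eta)$, with $m\ge 1$. Then $A_{\xi_{-1}}M$
meets $A_{\eta_{-1}}M$, so $\xi_{-1}=\eta_{-1}$ by \eqref{eq:NOC}. Cancelling
this matrix and repeating, we see that $\xi$ and $\eta$ agree in positions
$-m,\dots,-1$ and that $I(T^{-m}\xi)=I(T^{-m}\eta)$. The same reasoning applies
to $J_n$. We draw two conclusions:
\begin{itemize}
\item two arcs $I_m(\cdot)$ are either equal or disjoint, and so are two arcs
$J_n(\cdot)$;
\item the rectangle $I_m(\omega)\times J_n(\omega)$ determines, and is
determined by, the triple \eqref{eq:triple} of length $m+n$ at the point
$T^{-m}\omega$.
\end{itemize}
Since $K$ is invariant, it follows that
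\begin{equation}\label{eq:rect}
\#\big\{I_m(\omega)\times J_n(\omega) ;\ \omega\in K\big\}=p(m+n).
\end{equation}

\subsection{Counting the rectangles}

\begin{lemma}\label{l:count}
For all $m,n\ge0$ we have $p(m+n)\le p(m)+p(n)-p(0)$.
\end{lemma}

\begin{proof}
Partition $K$ into $p(0)$ classes according to the pair
$(I(\omega),J(\omega))$. Fix a class, with pair $(I,J)$, and use the
coordinates of \S~\ref{ss:monotone}. As $\omega$ runs over the class,
$I_m(\omega)$ runs over $r$ disjoint subarcs of $I$, say, and $J_n(\omega)$
runs over $s$ disjoint subarcs of $J$. All of the latter consist of lines of
negative slope. Number the former $1,\dots,r$ by increasing slope. Number the
latter $1,\dots,s$ by increasing slope if $\star=\top$, and by decreasing slope
if $\star=\bot$.

Each rectangle $I_m(\omega)\times J_n(\omega)$ coming from the class is now
described by a pair of indices $(i,j)$. By Corollary~\ref{c:monotone}, we
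cannot have two such pairs $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. So
different rectangles have different sums $i+j\in\{2,\dots,r+s\}$, and the class
contributes at most $r+s-1$ rectangles.

Add these bounds over all classes. By \eqref{eq:rect}, the numbers of
rectangles add up to $p(m+n)$. By \eqref{eq:rect} for the pairs $(m,0)$ and
$(0,n)$, the numbers $r$ add up to $p(m)$ and the numbers $s$ add up to $p(n)$.
\end{proof}

Taking $m=1$ in the lemma and using induction, we obtain for all $n\ge1$
\[
w^\star(n)\le p(n)\le n\,p(1)-(n-1)\,p(0)\le (kab-1)\,n+1 .
\]
This proves Theorem~\ref{t:linear}, and with it Theorem~\ref{t:zero}. \qed

\appendix
\section{Complement}\label{s:app}

\subsection{Measures supported on the Mather sets}

Besides the compactness and nonemptiness of $K$, \cite[Theorem~1]{BR} asserts
that every invariant probability supported on $K$ is optimal. We have not used
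this, but it can also be read off from Proposition~\ref{p:proj}. Domination is
the only hypothesis, because every dominated one-step cocycle has a strictly
forward-invariant multicone $M$ \cite{ABY,BG}, and one can take
$N=\overline{\P^1\setminus M}$. With our normalization $\lambda_1^\star=0$, the
assertion follows from:

\begin{proposition}
The sums $\phi^{(n)}(\xi)$ are bounded uniformly in $\xi\in K$ and $n\ge1$.
\end{proposition}

\begin{proof}
We treat $\star=\top$; for $\star=\bot$, replace $\phi$ by $-\phi$ in the
estimates. By Lemma~\ref{l:position} and compactness, there is $D$ such that
$\big|\log\|\Pi(\omega)|e_1(\eta)\|\big|\le D$ for all $\omega,\eta\in\Omega$.
If $\omega\in K$, then $\Pi(\omega)A^{(n)}(\omega)$ belongs to $\cS$ and has
spectral radius $e^{\phi^{(n)}(\omega)}\|\Pi(\omega)|e_1(T^n\omega)\|$. So
$\phi^{(n)}\le D$ on $K$ for every $n$, by \eqref{eq:rho}. For the lower bound,
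Lemma~\ref{l:return} gives
\[
\phi^{(n)}(\xi)
=\lim_{\ell\to\infty}
\big[\phi^{(n_\ell)}(\omega^\ell)-\phi^{(n_\ell-n)}(T^n\omega^\ell)\big]
\ge -D . \qedhere
\]
\end{proof}

\subsection{Limits of the method}

The NOC cannot simply be dropped from Theorem~\ref{t:zero}; see
\cite[\S~A.5]{BR}. Without it Corollary~\ref{c:monotone} remains true, but the
arcs of different words may overlap, and the count of Section~\ref{s:count}
breaks down. Proposition~\ref{p:proj} and its proof make sense in any
dimension, for a dominated splitting whose dominating bundle is a line. The
steps after it use the order of $\P^1$, and we know of no substitute for that
order in higher dimension.

\begin{thebibliography}{99}

\bibitem{Atkinson}
G.~Atkinson, Recurrence of co-cycles and random walks.
\emph{J. London Math. Soc. (2)} 13 (1976), 486--488.

\bibitem{ABY}
A.~Avila, J.~Bochi, J.-C.~Yoccoz, Uniformly hyperbolic finite-valued
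$\SL(2,\R)$-cocycles. \emph{Comment. Math. Helv.} 85 (2010), 813--884.

\bibitem{BG}
J.~Bochi, N.~Gourmelon, Some characterizations of domination.
\emph{Math. Z.} 263 (2009), 221--231.

\bibitem{BR}
J.~Bochi, M.~Rams, The entropy of Lyapunov-optimizing measures of some matrix
cocycles. \emph{J. Mod. Dyn.} 10 (2016), 255--286. arXiv:1312.6718.

\bibitem{BDV}
C.~Bonatti, L.~J.~D\'{\i}az, M.~Viana, \emph{Dynamics beyond uniform
hyperbolicity}. Springer, Berlin, 2005.

\bibitem{BM}
T.~Bousch, J.~Mairesse, Asymptotic height optimization for topical IFS, Tetris
heaps, and the finiteness conjecture. \emph{J. Amer. Math. Soc.} 15 (2002),
77--111.

\bibitem{Contreras}
G.~Contreras, Ground states are generically a periodic orbit.
\emph{Invent. Math.} 205 (2016), 383--412.

\bibitem{FHZ}
S.~Ferenczi, P.~Hubert, L.~Q.~Zamboni, Languages of general interval exchange
transformations. arXiv:2212.01024.

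\bibitem{FZ}
S.~Ferenczi, L.~Q.~Zamboni, Languages of $k$-interval exchange transformations.
\emph{Bull. Lond. Math. Soc.} 40 (2008), 705--714.

\bibitem{HMS}
K.~G.~Hare, I.~D.~Morris, N.~Sidorov, Extremal sequences of polynomial
complexity. \emph{Math. Proc. Cambridge Philos. Soc.} 155 (2013), 191--205.

\bibitem{JP}
O.~Jenkinson, M.~Pollicott, Joint spectral radius, Sturmian measures and the
finiteness conjecture. \emph{Ergodic Theory Dynam. Systems} 38 (2018),
3062--3100.

\bibitem{JS}
T.~J{\o}rgensen, K.~Smith, On certain semigroups of hyperbolic isometries.
\emph{Duke Math. J.} 61 (1990), 1--10.

\bibitem{Laskawiec}
P.~Laskawiec, Partial classification of spectrum maximizing products for pairs
of $2\times2$ matrices. arXiv:2406.16680.

\bibitem{LOT}
A.~O.~Lopes, E.~R.~Oliveira, Ph.~Thieullen, The dual potential, the involution
kernel and transport in ergodic optimization. arXiv:1111.0281.

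\bibitem{Moh}
R.~Mohammadpour, Entropy of Lyapunov maximizing measures of $\SL(2,\R)$ typical
cocycles. arXiv:2109.00469.

\bibitem{Morris10}
I.~D.~Morris, A rapidly-converging lower bound for the joint spectral radius
via multiplicative ergodic theory. \emph{Adv. Math.} 225 (2010), 3425--3445.

\bibitem{Morris13}
I.~D.~Morris, Mather sets for sequences of matrices and applications to the
study of joint spectral radii. \emph{Proc. Lond. Math. Soc. (3)} 107 (2013),
121--150.

\bibitem{Rams}
M.~Rams, Entropy of Lyapunov-optimizing measures of some matrix cocycles.
Extended text of a talk at Fractal Geometry and Stochastics~V,
\url{https://www.impan.pl/~rams/tabarzproc.pdf}.

\bibitem{Wirth}
F.~Wirth, The generalized spectral radius and extremal norms.
\emph{Linear Algebra Appl.} 342 (2002), 17--40.

\end{thebibliography}

\end{document}
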